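# Which tournaments give integrable Lotka–Volterra systems?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the integrable Lotka–Volterra systems whose matrix is skew-symmetric with all off-diagonal entries ±1. Such a system is Liouville integrable by rational functions if and only if its tournament avoids two tournaments on five vertices. Otherwise it is not integrable even with Liouvillian functions, for any Poisson structure with Liouvillian coefficients. In every integrable case we determine the exact number of independent rational first integrals. This settles the integrability of LV(n,k) for all n and k, and shows that the non-commutative rank k+1 found by Damianou, Evripidou, Kassotakis and Vanhaecke is optimal.

## 1. Introduction

A skew-symmetric $n\times n$ matrix $A=(a_{ij})$ with off-diagonal entries $\pm1$ is the same thing as a tournament $T$, with $i\to j$ when $a_{ij}=1$. Its Lotka–Volterra system is
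$$\dot x_i=x_i\sum_j a_{ij}x_j. \tag{1}$$
The vector field of (1) is $D=D_T=\{\cdot,H\}$, where $H=\sum x_i$ and $\{x_i,x_j\}=a_{ij}x_ix_j$. The bracket has rank $2\lfloor n/2\rfloor$, so Liouville integrability requires $\lceil n/2\rceil$ independent first integrals in involution.

The *carousel* $R_{2k+1}$ has vertex set $\mathbb Z/(2k+1)$ and arcs $i\to i+1,\dots,i+k$. The system $\mathrm{LV}(n,k)$, for $0\le k<n$, is defined by the rule that, for $i<j$, we have $i\to j$ exactly when $j-i\le n-k-1$.

### Known results

- The carousel $R_{2k+1}$ has independent polynomial first integrals $P_0=H,P_1,\dots,P_k$ in involution, with $P_j$ homogeneous of degree $2j+1$ (Itoh [10, 11], Bogoyavlenskij [4]).
- Transitive tournaments are Liouville integrable and superintegrable [12].
- For $n>2k+1$, $\mathrm{LV}(n,k)$ is Liouville integrable and non-commutatively integrable of rank $k+1$. This is the main theorem of [6]. It was extended to deformations by constant terms in [7].
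- Paik and Griffin [15] obtained integrable tournaments by substituting carousels into carousels. Visomirski and Griffin [16, 17] showed that, under certain conditions, substitution preserves integrability for more general graphs. They also found further families and gave a partly numerical taxonomy of graphs with at most six vertices. Other recent integrable families appear in [9].

These are sufficient conditions. The evidence for non-integrability in [15, 16, 17] is numerical, and the characterization of integrable matrices is posed as an open problem in [6, 15]. We solve it for tournaments.

### New results

To *substitute* a tournament $S$ for a vertex $v$ is to replace $v$ by a copy of $S$, each of whose vertices has the same arcs to the remaining vertices as $v$ had.

Call $T$ *constructible* if it is obtained from one vertex by repeatedly substituting either a single arc or a carousel $R_{2k+1}$ with $k\ge1$. Let $b$ be the number of arcs substituted, and let $g$ be the sum of the parameters $k$ of the carousels substituted. Then
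$$n=1+2g+b.$$

Two five-vertex tournaments play a special role.

- $U_5$ is $R_5$ with one arc $i\to i+1$ reversed.
- $W_5$ consists of a transitive tournament on four vertices and a fifth vertex that beats exactly the first and the third of them.

To make the negative result strong, we use a very weak notion of integrability. Let $K=K_T=\mathbb C(x_1,\dots,x_n)$, and let $\mathcal M\supset K$ be the field of meromorphic germs at $0\in\mathbb C^n$. A *Liouvillian extension* of $F\in\{K,\mathcal M\}$ is the top of a finite tower of fields with commuting derivations $\partial_1,\dots,\partial_n$,
$$F=L_0\subset L_1\subset\cdots,\qquad L_{j+1}=L_j(\theta),$$
where at each step $\theta$ is algebraic over $L_j$, or all $\partial_i\theta$ lie in $L_j$, or all $\partial_i\theta/\theta$ lie in $L_j$. Thus algebraic functions, logarithms, exponentials and quadratures are allowed.

**Definition.** A polynomial vector field $D$ is *weakly integrable over $F$* if, over some Liouvillian extension of $F$ and for some $p$, there are functions $f_1,\dots,f_{n-p}$ with linearly independent differentials and linearly independent vector fields $Y_1,\dots,Y_p$ such that
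$$Df_j=Y_if_j=0,\qquad [D,Y_i]=0 .$$

This relaxes Bogoyavlenskij's notion of integrability [5]. It follows from Liouville or non-commutative integrability with respect to *any* Poisson structure over such an extension for which $D$ is Hamiltonian: take for the $Y_i$ Hamiltonian fields of the integrals that commute with all the others. It also follows from the existence of $n-1$ independent Liouvillian first integrals: take $Y_1=D$.

**Theorem 1.** *For a tournament $T$ the following are equivalent.*

*(a) $T$ is constructible.*

*(b) System (1) is Liouville integrable with rational first integrals.*

*(c) System (1) is weakly integrable over $\mathcal M$.*

*(d) $T$ has no subtournament isomorphic to $U_5$ or $W_5$.*

*If these conditions fail, then no system obtained by adding linear and constant terms to (1) is weakly integrable over $K$.*

Non-commutative integrability of rank $r$ means that there are $n-r$ independent first integrals, $r$ of which commute with all of them and have independent Hamiltonian fields.

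**Theorem 2.** *If $T$ is constructible, the maximal number of independent rational first integrals of (1) is exactly*
$$g+\max(b,1).$$
*The system is non-commutatively integrable of rank $g+\min(b,1)$ with rational first integrals. No smaller rank is possible with rational first integrals.*

**Corollary 3.** *$\mathrm{LV}(n,k)$ is integrable, in sense (b) or (c), if and only if $n\ge2k$ or $k=n-1$. For $n>2k+1$, every rational first integral is algebraic over the $n-k-1$ integrals of [6].*

**Corollary 4.** *For $n\ge2$, system (1) has $n-1$ independent rational first integrals if and only if $T$ is transitive or is the 3-cycle.*

The implication (a)⇒(b) uses the substitution idea of [15, 16] and overlaps with their results. The main new statements are (c)⇒(d) and Theorem 2.

The proof of (c)⇒(d) uses the variational equation, in the tradition of Ziglin [18], Morales-Ruiz–Ramis [14] and Ayoul–Zung [1]. It combines specialization (compare [3]) with a computation of Poincaré–Melnikov type. We prove everything needed for it directly.

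We make no claim about arbitrary smooth or real-analytic integrals defined only on the open positive orthant.

## 2. Preliminaries and the implication (d)⇒(a)

A *module* of $T$ is a vertex set $M$ such that each outside vertex either beats all of $M$ or is beaten by all of $M$. A tournament is *prime* if its only nonempty modules are the singletons and the whole set. We use the following known result.

**Theorem** (Belkhechine–Boudabbous [2, §5], building on [8]; see also [13, §2]). *A prime tournament with at least three vertices that contains neither $U_5$ nor $W_5$ is a carousel.*

**Proof of (d)⇒(a).** Let $n\ge2$, and take a module $M$ that is minimal among those with at least two vertices. A module of $T[M]$ is a module of $T$, so $T[M]$ is prime. It is therefore an arc or a carousel. Contracting $M$ to one vertex gives a smaller subtournament of $T$, which is constructible by induction. Substituting $T[M]$ back gives $T$. ∎

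**Lemma 5.** *Let $A$ be the matrix of a tournament, and let $\mathbf 1=(1,\dots,1)^t$.*

1. *If $n$ is even, $A$ is invertible. If $n$ is odd, $\ker A$ is spanned by a vector $\alpha$ with odd integer entries, and $x^\alpha$ is a Casimir of odd degree.*
2. *Independent rational functions that are homogeneous of degree $0$ have independent Hamiltonian fields.*
3. *For every vertex $v$ there are $m\in\mathbb Z^n$ and nonzero integers $c,d$ with $Am=ce_v+d\mathbf 1$.*

*Proof.* Modulo 2 we have $A\equiv\mathbf 1\mathbf 1^t-I$. This matrix has kernel $0$ for even $n$ and $\langle\mathbf 1\rangle$ for odd $n$. For odd $n$, $A$ is singular, and a primitive integer kernel vector must reduce to $\mathbf 1$. This proves part 1.

The kernel of the Poisson tensor is zero or is spanned by $d(x^\alpha)$. The Euler field annihilates functions of degree 0 but not $x^\alpha$. This proves part 2.

Part 3 is clear for even $n$. For odd $n$, the vector $(\sum_i\alpha_i)e_v-\alpha_v\mathbf 1$ lies in $\alpha^\perp=\operatorname{im}A$, and we clear denominators. ∎

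## 3. Construction of first integrals

Let $T'$ be obtained from $T$ by substituting $S$ for $v$. Write $t_1,t_2,\dots$ for the variables of $S$. Setting $x_v=\sum t_j$ gives an inclusion $K_T\subset K_{T'}$ that preserves the bracket and $H$.

Let $\Lambda$ be the field of rational functions of $t$ that are homogeneous of degree 0. Then $K_{T'}=\Lambda(x_1,\dots,x_n)$, and the $x_i$ are algebraically independent over $\Lambda$. The operator $\Delta=D_S/\sum t_j$ is a derivation of $\Lambda$. For $f\in\Lambda$, Euler's identity and the definition of $D_S$ give
$$\{f,x_i\}=0\quad(i\ne v),\qquad \{f,x_v\}=x_v\,\Delta f. \tag{2}$$

**Carousel step.** If $S=R_{2k+1}$, the functions
$$P_j(t)/P_0(t)^{2j+1},\qquad j=1,\dots,k, \tag{3}$$
are independent elements of $\Lambda$. They are in involution and are killed by $\Delta$. By (2), they commute with all of $K_T$.

**Arc step.** If $S$ is the arc $1\to2$, then $\Lambda=\mathbb C(s)$ with $s=t_1/t_2$ and $\Delta s=s$. Choose $m,c,d$ for $T$ and $v$ as in Lemma 5, and put $E=s^cx^m$. This function is transcendental over $K_T$. By (2), for every vertex $i$ of $T$,
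$$\{x_i,E\}=\big((Am)_i-c\,\delta_{iv}\big)x_iE=d\,x_iE.$$
So $E$ commutes with every element of $K_T$ of degree 0, and $D_{T'}E=-d\,HE$.

Induction on the construction now gives the following.

**Proposition 6.** *If $T$ is constructible, there are algebraically independent rational functions $H,I_1,\dots,I_g,E_1,\dots,E_b$ with these properties. Each $I_i$ has degree $0$ and commutes with every function in the list. Each $E_j$ satisfies $DE_j=d_jHE_j$ with $d_j\in\mathbb Z\setminus\{0\}$.*

**Proof of (a)⇒(b).** For one vertex, use $H$. Suppose $T$ has $n$ vertices and $\lceil n/2\rceil$ independent rational first integrals in involution. We keep these integrals for $T'$.

- A carousel step requires $k$ more integrals, and (3) provides them.
- An arc step with $n$ odd requires none.
- An arc step with $n$ even requires one. Take the monomial Casimir of $T'$. Its exponents in $t_1,t_2$ are odd, so it is not killed by $\partial_{t_1}-\partial_{t_2}$. Hence it is transcendental over $K_T$. ∎

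The implication (b)⇒(c) was noted after the definition of weak integrability.

**Existence part of Theorem 2.** The functions
$$H,\quad I_1,\dots,I_g,\quad E_j^{d_1}/E_1^{d_j}\quad(2\le j\le b)$$
are $g+\max(b,1)$ independent first integrals. The functions $H$ and $I_i$ commute with all of them. By Lemma 5, the Hamiltonian fields of the $I_i$ are independent. This gives rank $g$ when $b=0$.

When $b\ge1$, these fields kill $E_1$ while $D$ does not. So $D$ is independent of them, and we obtain rank $g+1$. ∎

## 4. A hereditary obstruction

Let $(F,D)$ be a differential field of characteristic 0, and let $B$ be an $n\times n$ matrix over $F$. Call the operator $D-B$ *triangular over $F$* if it preserves a complete flag of $\overline F$-subspaces of $\overline F^{\,n}$, where $\overline F$ is the algebraic closure. This property does not depend on the basis. It passes to invariant subspaces and to quotients.

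We apply this to $\operatorname{ad}D=[D,\cdot\,]$ acting on vector fields. For system (1), in the basis $x_i\partial_i$,
$$\operatorname{ad}D=D-AX,\qquad X=\operatorname{diag}(x_1,\dots,x_n). \tag{4}$$

For a field $\kappa$ of characteristic 0, let
$$\mathcal P=\bigcup_{m\ge1}\overline\kappa((\varepsilon^{1/m}))$$
be the algebraically closed field of Puiseux series. Let $\mathcal O$ be its ring of elements of order $\ge0$, and $\mathfrak m$ the ideal of elements of order $>0$.

Call a derivation *regular* if it has the form
$$\delta=\sum_{j\ge0}\varepsilon^j(\delta_j+c_j\,\varepsilon\partial_\varepsilon),$$
where $c_j\in\kappa$ and the $\delta_j$ are derivations of $\kappa$ acting on coefficients. The same formula defines $\delta$ on $\mathcal P$. It preserves $\mathcal O$ and $\mathfrak m$, and it induces $\delta_0$ on $\mathcal O/\mathfrak m=\overline\kappa$.

**Lemma 7 (specialization).** *Suppose an embedding $F\subset\kappa((\varepsilon))$ identifies $D-B$ with $\lambda(\delta-B')$, where $\lambda\in\kappa((\varepsilon))^\times$, $\delta$ is regular, and $B'$ has entries in $\kappa[[\varepsilon]]$. If $D-B$ is triangular over $F$, then $\delta_0-B'|_{\varepsilon=0}$ is triangular over $\kappa$.*

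*Proof.* Extend the embedding to $\overline F\subset\mathcal P$. Differentiating minimal polynomials shows that the extension respects the derivations. Thus $\delta-B'$ preserves a complete flag in $\mathcal P^n$.

Let $W$ be a member of this flag. Gaussian elimination with pivots of least order gives a basis of $W$ that lies in $\mathcal O^n$ and whose matrix contains an identity submatrix of size $\dim W$. So the reduction of $W\cap\mathcal O^n$ modulo $\mathfrak m$ has dimension $\dim W$. These reductions are nested and are invariant under the reduced operator. ∎

**Proposition 8.** *Suppose that (1) is weakly integrable over $\mathcal M$, or that a system obtained from (1) by adding linear and constant terms is weakly integrable over $K$. Then $\operatorname{ad}D_S$ is triangular over $K_S$ for every subtournament $S$ of $T$.*

*Proof.* Let $\widetilde D$ be the weakly integrable field, $F$ the base field, and $L$ the Liouvillian extension.

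*Step 1: a flag over $L$.* Since $[\widetilde D,Y]f_j=\widetilde D(Yf_j)$, each $\ker df_j$ is invariant under $\operatorname{ad}\widetilde D$. So the following complete flag is invariant:
$$\langle Y_1\rangle\subset\dots\subset\langle Y_1,\dots,Y_p\rangle=\bigcap_{j\le n-p}\ker df_j\subset\dots\subset\ker df_1\subset L^n .$$

*Step 2: descent to $F$.* We go down the tower. An algebraic step does not change the algebraic closure. In a transcendental step $L_j\subset L_j(\theta)$ we have $\widetilde D\theta=a_0+a_1\theta$ with $a_0,a_1\in L_j$. Put $\kappa=L_j$ and $\varepsilon=1/\theta$. Then $\widetilde D\varepsilon=-a_1\varepsilon-a_0\varepsilon^2$, so $\widetilde D$ is regular. The matrix of $\operatorname{ad}\widetilde D$ has entries in $\kappa$. By Lemma 7, $\operatorname{ad}\widetilde D$ is triangular over $L_j$, and eventually over $F$.

*Step 3: passage to $D$ over $K$.* If $F=\mathcal M$ and $\widetilde D=D$, embed $\mathcal M$ in $K((\varepsilon))$ by $f(x)\mapsto f(\varepsilon x)$. The operator (4) becomes $\varepsilon(D-AX)$.

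If $F=K$ and $\widetilde D=D+D_{\rm lin}+D_{\rm const}$, use $f(x)\mapsto f(x/\varepsilon)$ instead. In the basis $x_i\partial_i$, the operator $\operatorname{ad}\widetilde D$ becomes
$$\varepsilon^{-1}\big(D+\varepsilon D_{\rm lin}+\varepsilon^2D_{\rm const}-B'\big),\qquad B'=AX+O(\varepsilon).$$
In both cases Lemma 7 shows that $D-AX$ is triangular over $K$.

*Step 4: deletion of a vertex $v$.* Apply Lemma 7 with $\kappa=K_{T-v}$ and $\varepsilon=x_v$. Column $v$ of $AX$ reduces to zero, so the line spanned by $e_v$ is invariant under the reduced operator. The quotient operator is $\operatorname{ad}D_{T-v}$, which is therefore triangular. Repeat until $S$ is reached. ∎

## 5. The two forbidden tournaments

Together with Proposition 8, the next result completes the proof of Theorem 1.

**Proposition 9.** *For $T=U_5$ and $T=W_5$, the operator $\operatorname{ad}D$ is not triangular over $K$.*

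### 5.1 Reduction to one degree of freedom

For $\eta=\pm1$, let
$$A=\begin{pmatrix}0&1&1&-1&1\\-1&0&1&-1&-1\\-1&-1&0&1&1\\1&1&-1&0&\eta\\-1&1&-1&-\eta&0\end{pmatrix}.$$

For $\eta=-1$, reversing the arc $1\to2$ gives the carousel with cyclic order $2,1,3,5,4$. So the tournament is $U_5$.

For $\eta=1$, the vertices $4,1,5,2$ are transitive in this order, and vertex $3$ beats exactly $4$ and $5$. So the tournament is $W_5$.

The vector $(\eta,-2-\eta,\eta-2,-3,1)$ spans $\ker A$. Introduce the birational coordinates
$$s=\frac{x_1}{x_2},\quad y=x_3,\quad z=x_4,\quad Q=(x_1+x_2)x_3x_4,\quad \varepsilon=x_1^{\eta}x_2^{-2-\eta}x_3^{\eta-2}x_4^{-3}x_5 .$$
Here $\varepsilon$ is a Casimir. Up to skew-symmetry, the only nonzero brackets of these coordinates are $\{s,Q\}=sQ$ and $\{y,z\}=yz$. The Hamiltonian is
$$H=\frac Q{yz}+y+z+\varepsilon\,Q^2\psi(s)\,y^{-\eta}z,\qquad \psi(s)=\frac{s^{-\eta}}{(1+s)^2}. \tag{5}$$

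Put $h=H$, and use $(h,\varepsilon,s,y,z)$ as a transcendence basis of $K$. Let $\kappa=\mathbb C(h,s,y,z)$. Solving (5) for $Q$ as a power series in $\varepsilon$ embeds $K$ in $\kappa((\varepsilon))$. With
$$u=h-y-z,\qquad Q_0=uyz,\qquad \varphi=Q_0^2\,y^{-\eta}z/u,$$
we find
$$G:=\log Q=G_0+\varepsilon G_1+O(\varepsilon^2),\qquad G_0=\log Q_0,\qquad G_1=-\psi\varphi .$$
Only the derivatives of $G_0$, which are rational, enter the algebraic computations.

Write $V_f=yz(f_y\partial_z-f_z\partial_y)$, so that $V_{f_1}f_2=-V_{f_2}f_1$. In terms of the partial derivatives of (5),
$$Ds=sQH_Q,\qquad Dy=yzH_z,\qquad Dz=-yzH_y.$$
Implicit differentiation therefore gives, in the basis $(h,\varepsilon,s,y,z)$,
$$\delta:=\frac{D}{QH_Q}=s\partial_s+V_G=\delta_0+\varepsilon V_{G_1}+O(\varepsilon^2),$$
where
$$\delta_0=s\partial_s+V,\qquad V=V_{G_0}=\Big(\frac zu-1\Big)y\partial_y+\Big(1-\frac yu\Big)z\partial_z .$$

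Suppose that $\operatorname{ad}D$ is triangular. The vector fields that kill $h$ and $\varepsilon$ form the invariant subspace $\langle\delta,\partial_y,\partial_z\rangle$. On its quotient by $\langle\delta\rangle$, the operator $\operatorname{ad}D$ acts as $QH_Q\operatorname{ad}\delta$ acts on $\langle\partial_y,\partial_z\rangle$. This quotient has an invariant line over $\overline K\subset\mathcal P$. Thus there is
$$0\ne Y\in\mathcal P\partial_y+\mathcal P\partial_z\quad\text{with}\quad[\delta,Y]\in\mathcal PY. \tag{6}$$
We show that this is impossible.

### 5.2 The Riccati equation

Let
$$Z=\frac{(G_0)_y\,\partial_y+(G_0)_z\,\partial_z}{(G_0)_y^2+(G_0)_z^2}.$$
Then $VG_0=0$ and $ZG_0=1$. So $(V,Z)$ is a frame, and the $Z$-component of a field is obtained by applying that field to $G_0$. In particular $[V,Z]=\gamma V$ for some $\gamma\in\mathbb R(h,y,z)$. The $Z$-component of $[V_{G_1},V]$ is
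$$\beta=-V(V_{G_1}G_0)=V^2G_1=-\psi\,V^2\varphi.$$
Consequently
$$[\delta,V]=O(\varepsilon)V+\big(\varepsilon\beta+O(\varepsilon^2)\big)Z,\qquad [\delta,Z]=\big(\gamma+O(\varepsilon)\big)V+O(\varepsilon)Z .$$

We claim that (6) forces one of the following to have a solution with $q,c\in\kappa$:
$$\delta_0q=\gamma; \tag{7}$$
$$\delta_0q=\beta+c\gamma,\qquad\delta_0c=0. \tag{8}$$
It suffices to find a solution in $\overline\kappa$, since the normalized trace from a finite extension is $\kappa$-linear and commutes with $\delta_0$.

After rescaling, either $Y=Z+rV$ with $r\in\mathcal O$, or $Y=V+rZ$ with $r\in\mathfrak m$. Write $r=\sum_\nu r_\nu\varepsilon^\nu$.

In the first case, reducing (6) modulo $\mathfrak m$ gives $\delta_0r_0+\gamma=0$. So (7) is solvable.

In the second case, (6) implies that
$$\delta_0r+\varepsilon\beta-\gamma r^2\quad\text{has order}>1 .$$
There are two possibilities.

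- If $r$ has order $\nu<\frac12$, the coefficients of $\varepsilon^\nu$ and $\varepsilon^{2\nu}$ give $\delta_0r_\nu=0$ and $\delta_0r_{2\nu}=\gamma r_\nu^2$. Then $q=r_{2\nu}/r_\nu^2$ solves (7).
- Otherwise, the coefficients of $\varepsilon^{1/2}$ and $\varepsilon$ give $\delta_0r_{1/2}=0$ and $\delta_0r_1+\beta-\gamma r_{1/2}^2=0$. Then $q=-r_1$ and $c=-r_{1/2}^2$ solve (8).

This proves the claim.

### 5.3 Equation (7) has no solution

For real $h>0$, consider the triangle $y,z,u>0$. On it, $G_0$ is strictly concave, has its maximum at $y=z=h/3$, and tends to $-\infty$ at the boundary. So each non-maximal level set $\Gamma_\ell=\{G_0=\ell\}$ is a periodic orbit of $V$, along which $Z$ and $\gamma$ are analytic. Let $\Theta(\ell)$ be its period.

Let $\vartheta$ be the 1-form with $\vartheta(V)=1$ and $\vartheta(Z)=0$. Then $\Theta=\oint\vartheta$. The flow of $Z$ carries level sets to level sets, increasing $\ell$ at unit speed. Therefore
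$$\Theta'(\ell)=\oint_{\Gamma_\ell}\mathcal L_Z\vartheta=\oint_{\Gamma_\ell}\vartheta([V,Z])\,dt=\oint_{\Gamma_\ell}\gamma\,dt. \tag{9}$$

Suppose $q$ solves (7). The constant term $q_0\in\mathbb C(h,y,z)$ of its Laurent expansion at $s=0$ satisfies $Vq_0=\gamma$. Fix $h>0$ for which the denominator of $q_0$ does not vanish identically.

On all but finitely many $\Gamma_\ell$, the function $q_0$ is a periodic meromorphic function of the real time $t$. It has no poles, because its derivative $\gamma$ has none. So the integral in (9) vanishes, and $\Theta$ is constant.

On the other hand, $V$ is analytic near the corner $y=z=0$ and vanishes there. As $\ell\to-\infty$, the orbit $\Gamma_\ell$ passes arbitrarily close to this corner, and it always contains a point with $y=z>h/3$. Hence $\Theta(\ell)\to\infty$, a contradiction.

### 5.4 Equation (8) has no solution

Expand at $s=-1$ by substituting $s=-e^\tau$. This embeds $\kappa$ in $\mathbb C(h,y,z)((\tau))$, with $\delta_0=\partial_\tau+V$. Putting $\sigma=1+\eta$, we have
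$$\beta=\frac{e^{-\eta\tau}}{(1-e^\tau)^2}\,V^2\varphi=\big(\tau^{-2}-\sigma\tau^{-1}+O(1)\big)V^2\varphi .$$

The derivation $\delta_0$ raises the order of a pole in $\tau$ by exactly one. So $c$ has no pole. Since $\gamma$ does not depend on $\tau$, it follows that $q=q_{-1}\tau^{-1}+O(1)$. The coefficients of $\tau^{-2}$ and $\tau^{-1}$ in (8) give
$$-q_{-1}=V^2\varphi,\qquad Vq_{-1}=-\sigma V^2\varphi.$$
Thus $V^3\varphi=\sigma V^2\varphi$.

Along each orbit $\Gamma_\ell$, the function $\varphi(t)$ is periodic and $\varphi''$ is a constant multiple of $e^{\sigma t}$. Since $\varphi''$ has mean zero, it vanishes. Then $\varphi'$ is constant with mean zero, so it vanishes too. Hence $V\varphi\equiv0$.

But $VQ_0=0$ and $Vu=y-z$, so
$$\frac{V\varphi}{\varphi}=1+\eta+\frac{(1-\eta)z-2y}{u}\not\equiv0 .$$
This contradiction proves Proposition 9, and with it Theorem 1. ∎

## 6. There are no further rational integrals

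Let $N(T)$ be the transcendence degree over $\mathbb C$ of the field of rational first integrals. Adjoin a new variable $w$ with $Dw=Hw$, and let $N^+(T)$ be the transcendence degree of the field of constants of $D$ in $K_T(w)$. Clearly $N\le N^+$.

**Lemma 10.**

1. *For every vertex $v$, $N(T)\le N(T-v)+1$ and $N^+(T)\le N^+(T-v)+1$.*
2. *If some $E\in K_T^\times$ satisfies $DE=d\,HE$ with $d\in\mathbb Z\setminus\{0\}$, then $N(T)+1\le N^+(T)$. Such an $E$ exists when $n$ is even.*

*Proof.* Let $F$ be $K_T$ or $K_T(w)$, and let $C$ be its field of constants. Let $F_0\supset C_0$ be their residue fields for the $x_v$-adic valuation. The elements of $C_0$ are constants for the derivation belonging to $T-v$.

Elements of $F_0$ that are algebraically independent over $C_0$ lift to elements of $F$ that are algebraically independent over $C$. Indeed, a relation could be divided by a coefficient of least valuation and then reduced. Hence $\operatorname{trdeg}(F_0/C_0)\le\operatorname{trdeg}(F/C)$. Since $\operatorname{trdeg}F_0=\operatorname{trdeg}F-1$, we get $\operatorname{trdeg}C_0\ge\operatorname{trdeg}C-1$. This proves part 1.

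For part 2, $Ew^{-d}$ is a constant that is transcendental over $K_T$. When $n$ is even, $A$ is invertible, and $E$ can be taken to be a monomial. ∎

**Lemma 11.** *Let $T=R_{2k+1}$.*

1. *If $f\in K_T$, $c\in\mathbb Z$ and $(D+cH)Df=0$, then $Df=0$.*
2. *$N(T)=N^+(T)=k+1$.*

*Proof.* On the positive orthant the flow preserves the measure $\prod dx_i/x_i$. It also preserves the compact sets $\{H\le a,\ \prod x_i\ge1/a\}$, which exhaust the orthant. By Poincaré recurrence, almost every point $x$ satisfies $x(t_j)\to x$ for some times $t_j\to\infty$.

Take such a point at which $f$ is regular. As meromorphic functions of $t$,
$$f(x(t))-f(x)=Df(x)\int_0^te^{-cH(x)t'}\,dt'.$$
Along $t_j$ the left side tends to 0, while the integral stays away from 0. So $Df(x)=0$. This proves part 1.

Next, expand a constant of $K_T(w)$ as a Laurent series $\sum f_jw^j$. Then $(D+jH)f_j=0$. Applying $D$ and using part 1 gives $Df_j=0$, so $f_j=0$ for $j\ne0$. Thus $N^+=N$ for carousels.

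For $k\ge1$, deleting the vertices $0$ and $k$ from $R_{2k+1}$ removes exactly one out-neighbour of each remaining vertex and leaves $R_{2k-1}$. Let $S$ be obtained by deleting only vertex $0$. It has an even number of vertices, so Lemma 10 gives
$$N(R_{2k+1})\le N(S)+1\le N^+(S)\le N^+(R_{2k-1})+1=N(R_{2k-1})+1 .$$
Since $N(R_1)=1$, we get $N(R_{2k+1})\le k+1$. Itoh's integrals give equality. ∎

**Lemma 12.** *If $T'$ is obtained from $T$ by substituting $R_{2k+1}$ for $v$, then $N^+(T')\le N^+(T)+k$.*

*Proof.* We use the notation of Section 3. Extend $\Delta$ and $D_T$ to $K_{T'}(w)=\Lambda(x,w)$ by letting $\Delta$ kill $x$ and $w$, and letting $D_T$ kill $\Lambda$. By (2),
$$x_v^{-1}D_{T'}=\Delta+x_v^{-1}D_T, \tag{10}$$
and the two summands commute.

Let $f$ be a constant of $D_{T'}$. Then $\Delta f$ is also a constant. We claim that $\Delta f=0$.

Expand $f$ as an iterated Laurent series over $\Lambda$ in the variables $x_v$, $w$ and $\xi_i=x_i/x_v$ for $i\ne v$. Write $f=\sum_\mu f_\mu\,\mu$, with the monomials $\mu$ ordered lexicographically. The derivation $x_v^{-1}D_T$ multiplies $\mu$ by
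$$c(\mu)+\sum_{i\ne v}c_i(\mu)\,\xi_i,$$
where the coefficients are integers. Multiplication by $\xi_i$ raises the order.

If $\Delta f\ne0$, let $(\Delta f_\mu)\mu$ be its lowest term. Apply (10) to $\Delta f$ and take the coefficient of $\mu$. This gives
$$(\Delta+c(\mu))\,\Delta f_\mu=0.$$
Lemma 11(1), applied to the substituted carousel, yields $\Delta f_\mu=0$. This contradiction proves the claim.

Thus $\Delta f=D_Tf=0$. For generic fixed $(x,w)$, the function $f$ is a first integral of the carousel of degree 0. By Lemma 11(2) there are at most $k$ independent integrals of this kind, because $P_0$ is transcendental over $\Lambda$. So the differential of $f$ in the $\Lambda$-variables lies in the span of the differentials of the $k$ functions (3).

In the same way, the differential of $f$ in the variables $(x,w)$ lies in a fixed space of dimension $N^+(T)$. Hence at most $k+N^+(T)$ constants are independent. ∎

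**End of the proof of Theorem 2.** For one vertex, $N^+=1$. An arc step raises $N^+$ by at most 1, by Lemma 10(1). A carousel step raises it by at most $k$, by Lemma 12. Therefore
$$N^+(T)\le1+g+b.$$
If $b=0$, this gives $N(T)\le g+1$. If $b\ge1$, Proposition 6 and Lemma 10(2) give $N(T)\le g+b$. These bounds were attained in Section 3.

Finally, rank $r$ requires $n-r$ independent first integrals. So $r\ge n-N(T)=g+\min(b,1)$. ∎

## 7. Consequences

**Proof of Corollary 3.** Put $p=n-k-1$. For $i<j$ we have $i\to j$ exactly when $j-i\le p$.

*Case $n\ge2k+1$.* The set $\{k+1,\dots,n-k\}$ is a transitive module, and contracting it gives $R_{2k+1}$. So the tournament is constructible with $g=k$ and $b=n-2k-1$. For $n>2k+1$, Theorem 2 gives $N=n-k-1$.

*Case $n=2k$.* The set $\{1,n\}$ is a module, and contracting it gives $R_{2k-1}$. So the tournament is constructible.

*Case $k=n-1$.* The tournament is transitive, hence constructible.

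*Remaining cases.* Here $p\ge1$ and $n\ge2p+3$. Consider the vertices
$$(v_1,\dots,v_5)=(1,\ 2,\ p+2,\ p+3,\ 2p+3).$$
They satisfy $v_i\to v_{i+1}$, and $v_j\to v_i$ for $j\ge i+2$. So $v_4,v_5,v_1,v_2$ are transitive in this order, and $v_3$ beats exactly $v_4$ and $v_1$. This is a copy of $W_5$, and Theorem 1 applies. ∎

**Proof of Corollary 4.** A system with $n-1$ independent rational first integrals is weakly integrable, so its tournament is constructible. For constructible $T$, Theorem 2 shows that $N(T)=n-1$ exactly when $g+\min(b,1)=1$. For $n\ge2$ this means either $g=0$, so that $T$ is transitive, or $(g,b)=(1,0)$, so that $T=R_3$. ∎

**The cases left open by Paik and Griffin.** According to [15], twelve tournaments on seven vertices have a positive equilibrium. The five built from carousels alone were shown there to be integrable. The other seven appeared numerically to be chaotic.

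A constructible tournament with a positive equilibrium must have $b=0$. Otherwise the function $E_1$ of Proposition 6, which is finite and positive on the positive orthant, would satisfy $DE_1=d_1HE_1\ne0$ at that equilibrium. So the seven remaining tournaments are not constructible. By Theorem 1, none of them is even weakly integrable.
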